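\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[theorem]{Remark}
\numberwithin{equation}{section}
\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\ft{{\mathfrak t}}
\def\fc{{\mathfrak c}}
\def\fs{{\mathfrak s}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fn{{\mathfrak n}}
\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\ep{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}

\title{Little Weyl groups of restricted Lie algebras and simple Lie algebras in characteristic three}
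\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the little Weyl group of a periodic grading as a Galois group, so that it is defined for any restricted Lie algebra.
We apply this to the finite-dimensional simple Lie algebras over an algebraically closed field of characteristic three, which have not been classified.
We prove that if such an algebra is not classical, then the roots of any Cartan subalgebra, together with zero, form a group, and all root spaces have the same dimension.
In particular, a non-classical simple Lie algebra of absolute toral rank $r$ has dimension at least $3^r-1$.
\end{abstract}

\section{Introduction}

The structure of a complex simple Lie algebra is governed by its Weyl group.
Vinberg \cite{vin} showed that a $\Z/m\Z$-graded reductive Lie algebra $\g=\bigoplus\g(i)$ has a similar invariant.
This is the little Weyl group $W_\fc$, which acts on a Cartan subspace $\fc\subset\g(1)$ and is generated by pseudoreflections.
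Levy \cite{levy} carried the theory over to good positive characteristic.
In both cases $W_\fc$ is a subquotient of a reductive group, and most simple modular Lie algebras have no such group behind them.
However, $W_\fc$ is also the Galois group of the characteristic polynomial of a generic element of $\g(1)$, and in this form it makes sense for any restricted Lie algebra.
Our purpose is to use this group where little other structure theory is available.

Let $k$ be an algebraically closed field of characteristic $p>0$.
For $p>3$ the simple Lie algebras over $k$ were classified by Block, Wilson, Strade and Premet, see \cite{ps}.
For $p=3$ the problem is open, and there are further algebras due to Brown, Frank, Ermolaev and Skryabin.
Skryabin \cite{skr} settled the case of absolute toral rank one, while the case of rank two is among the open problems in \cite{ps}.
The standard characterizations of the classical algebras by their root spaces \cite{ms,block} require $p>3$, and Brown's results for $p=3$ \cite{brown} assume a non-degenerate Killing form.

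For $p=3$, call a simple Lie algebra {\it classical} if it is the quotient of $\Lie(G)$ by its centre, where $G$ is almost simple, simply-connected and not of type $G_2$.
Our main result makes no assumption on the rank, and none on the existence of gradings, filtrations or invariant forms.

\begin{theorem}\label{main}
Let $L$ be a finite-dimensional simple Lie algebra over an algebraically closed field of characteristic $3$, and suppose that $L$ is not classical.
Let $H$ be any Cartan subalgebra of $L$, or more generally any nilpotent subalgebra.
Then the roots of $H$ in $L$, together with zero, form an additive group, and all root spaces have the same dimension.
\end{theorem}

Thus a single pair of roots whose sum is neither zero nor a root forces $L$ to be classical.
So does a single pair of root spaces of different dimensions.
Recall that the {\it absolute toral rank} of $L$ is the maximal dimension of a torus in the $p$-envelope of $L$ in $\Der L$.

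\begin{corollary}\label{bound}
A non-classical simple Lie algebra of absolute toral rank $r$ in characteristic $3$ has dimension at least $3^r-1$.
\end{corollary}

The bound is attained for every even $r$.
Both statements follow from a result on the Weyl group $W\subset\GL(r,\F_3)$ of $L$, by which we mean the little Weyl group of its trivially graded $p$-envelope.

\begin{theorem}\label{weyl}
Let $L$ be a simple Lie algebra of absolute toral rank $r\geq 2$ in characteristic $3$.
Then either $L$ is classical, or $W$ contains $\SL(r,\F_3)$ or $\Sp(r,\F_3)$.
\end{theorem}

Sections 2--4 provide the tools: $W$ is generated by pseudoreflections, and it is irreducible because $W$-stable subspaces come from ideals.
If $W$ contains a transvection then a theorem of McLaughlin applies.
The main work, in Sections 5 and 6, is to show that otherwise $L$ is classical.
The chief obstacle is that the centralizer of a torus may have a large nilpotent part.
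We remove it by showing that the square of a root is a quadratic form on the corresponding rank one section.
The Galois action then allows us to lift the roots from $\F_3$ to $\Z$.

Several ingredients come from earlier work.
Generic elements of restricted Lie algebras were studied by Premet \cite{premet}.
For the trivial grading, $W$ is a form of Farnsteiner's toral stabilizer \cite{farn}.
Bois, Farnsteiner and Shu \cite{bfs} computed this for the restricted algebras of Cartan type, and deduced for those algebras that the root spaces of a torus of maximal dimension all have the same dimension.
Section 3 adapts the argument of Vinberg \cite{vin} and Panyushev \cite{pan}.
The deformations of tori in Sections 4 and 5 are in the spirit of Winter's toral switching \cite{winter}.

{\it Notation.}
Lie algebras and modules are finite-dimensional, and modules over restricted Lie algebras are restricted.
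We write $x=x_s+x_n$ for the Jordan--Chevalley decomposition, and `nilpotent element' means $p$-nilpotent element.
Roots are non-zero.
A pseudoreflection is an invertible linear map whose fixed points form a hyperplane, and a transvection is a unipotent pseudoreflection.
For standard facts on restricted Lie algebras we refer to \cite{sf}.

\section{Cartan subspaces}

Let $\g$ be a restricted Lie algebra with a $\Z/m\Z$-grading such that $p\nmid m$ and $\g(i)^{[p]}\subset\g(pi)$.
Put $V=\g(1)$.
Fix a power $q>1$ of $p$ with $q\equiv 1\pmod m$, taking $q=p$ if $m=1$.
Then $F:x\mapsto x^{[q]}$ preserves $V$.
Fix a faithful $\g$-module $M$.

Let $\fc$ be an $F$-stable commutative subspace consisting of semisimple elements.
Then $F$ is semilinear and bijective on $\fc$, so
$$\Lambda(\fc)=\{\lambda\in\fc^*\mid\lambda(Fx)=\lambda(x)^q\mbox{ for all }x\in\fc\}$$
is an $\F_q$-form of $\fc^*$.
It is spanned over $\F_q$ by the weights of $M$.
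For $x\in V$ let $\fc_x$ be the span of the $F^i(x_s)$, $i\geq 0$.
This is also the span of the $F^i(x)$, $i\gg 0$, so it lies in $V$.
Evaluation at $x_s$ identifies $\Lambda(\fc_x)$ with the $\F_q$-span $\Lambda(x)\subset k$ of the eigenvalues of $x$ on $M$.

\begin{definition}
A {\bf Cartan subspace} is a commutative subspace of $V$, consisting of semisimple elements, of the largest possible dimension $r$.
An element $x\in V$ is {\bf regular} if $\dim\fc_x=r$.
\end{definition}

A Cartan subspace $\fc$ is $F$-stable by maximality.
It equals $\fc_x$ for any $x\in\fc$ at which no non-zero element of $\Lambda(\fc)$ vanishes.

Let $K=k(V)$ and let $X\in V\otimes K$ be the generic element.
Let $\Lambda\subset\overline K$ be the $\F_q$-span of the eigenvalues of $X$ on $M$, and put $Y=\Spec k[V][\Lambda]$.
This is an irreducible variety, finite over $V$.
We write its points as pairs $(x,\xi)$, where $\xi:\Lambda\rightarrow k$ is $\F_q$-linear with image $\Lambda(x)$, and we write $\mu(\xi)$ for $\xi(\mu)$.

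\begin{definition}
The {\bf little Weyl group} $W$ is the image of $\Aut(\overline K/K)$ in $\GL(\Lambda)$.
\end{definition}

Since $K(\Lambda)/K$ is normal and $k[V]$ is integrally closed, $W$ acts transitively on each geometric fibre of $Y\rightarrow V$.
For the same reason, any $W$-invariant function on $Y$ has a $p^s$-th power in $k[V]$ for some $s$.

\begin{lemma}\label{generic}
(a) We have $\dim\Lambda=r$.
For any module $M'$ there are integers $d_\mu(M')$, constant on $W$-orbits in $\Lambda$, such that
\begin{equation}\label{charpoly}
\det(T-x\,|\,M')=\prod_{\mu\in\Lambda}(T-\mu(\xi))^{d_\mu(M')}\quad\mbox{for all }(x,\xi)\in Y.
\end{equation}

(b) Let $\tilde Y$ be the set of all pairs $(x,\xi)$ with $x$ regular and $\xi:\Lambda\rightarrow\Lambda(x)$ an isomorphism.
Then $Y\cap\tilde Y$ is a connected component of $\tilde Y$.
\end{lemma}

\begin{proof}
Each $\Lambda(x)$ is a quotient of $\Lambda$, and $\xi$ is injective on a dense open subset of $Y$.
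Hence $\dim\Lambda=\max\dim\fc_x=r$.
In particular $\Lambda$ is unchanged if $M$ is replaced by $M\oplus M'$, so it contains the eigenvalues of $X$ on $M'$.
This gives (a).

The set $Y\cap\tilde Y$ is irreducible and closed in $\tilde Y$, and its $\GL(\Lambda)$-translates cover $\tilde Y$.
Distinct translates are disjoint, since $\GL(\Lambda)$ acts freely on $\tilde Y$ and $W$ is transitive on the fibres of $Y\rightarrow V$.
\end{proof}

A {\it marking} of a Cartan subspace $\fc$ is an identification $\Lambda=\Lambda(\fc)$ under which $(x,x)\in Y$ for all $x\in\fc$.
Given a marking, $W$ acts on $\fc$, and $d_\mu(M')$ is the dimension of the weight space $M'_\mu$.

\begin{lemma}\label{marking}
(a) If $(x,\xi)\in Y$ and $x$ is regular then $\xi$ defines a marking of $\fc_x$.
In particular every Cartan subspace has a marking.

(b) Let $\fb$ be a graded restricted subalgebra containing $\fc$, and let $Y(\fb)$ be the corresponding variety.
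If $\fc$ is marked for both $\fb$ and $\g$, then $Y(\fb)\subset Y$.
\end{lemma}

\begin{proof}
By Lemma \ref{generic}(b), a connected subset of $\tilde Y$ which meets $Y$ lies in $Y$.
For (a), apply this to the line $\{(x_s+cx_n,\xi)\mid c\in k\}$, and then to the pairs $(y,y)$ with $y\in\fc_x$ regular.
For (b), apply it to the regular part of $Y(\fb)$.
\end{proof}

\begin{rk}\label{galois}
These constructions commute with extension of the algebraically closed field $k$.
After extending to $\overline K$ we have the marked Cartan subspace $\fc_X$, whose weight spaces in $\g\otimes\overline K$ are the generalized eigenspaces of $\ad X$.
For this choice, each $w\in W$ is induced by a semilinear automorphism of $\g\otimes\overline K$ which carries the $\mu$-weight space to the $w\mu$-weight space for all $\mu$.
\end{rk}

\section{The little Weyl group}

\begin{proposition}\label{refl}
$W$ is generated by pseudoreflections.
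\end{proposition}

\begin{proof}
Fix a marked Cartan subspace $\fc$, so that $Y\subset V\times\fc$.
By Lemma \ref{generic}(b), $Y$ is a cone.
The nilpotent elements of $V$ form a closed cone which meets $\fc$ only in $0$, hence has dimension at most $\dim V-r$.
The same bound therefore holds for the fibre of $Y\rightarrow\fc$ over $0$, and by semicontinuity for all fibres.

For large $s$ the field $K(\Lambda^{q^s})$ is Galois over $K$ with group $W$.
Let $Z$ be the normalization of $V$ in this field.
The functions $\mu^{q^s}$ define a $W$-equivariant morphism $\psi:Z\rightarrow\fc$ whose fibres satisfy the same bound.
There is only one point of $Z$ over $0\in V$, since the normalization of $k[Y]$ is non-negatively graded with $k$ in degree zero.

Let $W_0$ be the subgroup generated by the pseudoreflections in $W$.
If $w\in W$ fixes a prime divisor $D\subset Z$ pointwise then it fixes $\psi(D)$ pointwise, and $\dim\psi(D)\geq r-1$.
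Thus $W_0$ contains the inertia group of every prime divisor, and $Z/W_0\rightarrow V$ is unramified in codimension one.
By purity of the branch locus \cite[X.3.1]{sga} it is \'etale.
It has a single point over $0$, hence has degree one.
So $W=W_0$.
\end{proof}

\begin{rk}
In the setting of \cite{levy} we have $W=W_\fc$.
Indeed, take $M$ to be a faithful rational $G$-module.
The characteristic polynomial of $X$ has coefficients in $k[V]^{G(0)}\cong k[\fc]^{W_\fc}$, and its splitting field over the fraction field of this ring is $k(\fc)$.
That fraction field is algebraically closed in $K$ since $G(0)$ is connected.
Thus Prop. \ref{refl} recovers the reflection property proved in \cite{levy}, with no case analysis.
\end{rk}

\section{Stable subspaces and ideals}

From now on $m=1$ and $p>2$.
A Cartan subspace is now a torus of maximal dimension.
Fix a marked one, $\ft$, with centralizer $\h$, and take $M=u(\g)$, so that every $\mu\in\Lambda$ is a weight of $M$.
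For $h\in\h$ we have $h_s\in\ft$.
We write $\mu(h)$ for $\mu(h_s)$, the unique eigenvalue of $h$ on $M_\mu$.
This is additive in $\mu$, but in general not in $h$.

\begin{lemma}\label{perturb}
Let $\fs$ be a torus, with weight spaces $\g^\lambda$ and $M^\mu$.
Let $t\in\fs$ be such that no non-zero element of $\Lambda(\fs)$ vanishes at $t$.
Let $\lambda\neq0$, $e\in\g^\lambda$, $f\in\g^{-\lambda}$, $h\in\g^0$, and let
$$(y,\ell,z)=(e+f,\,2,\,[e,f])\quad\mbox{or}\quad(e,\,p,\,-e^{[p]}).$$
Put $x=t+\ep y+\ep^\ell h$.
Then $M[[\ep]]$ is a direct sum of $x$-stable submodules $\hat M^\mu$ lifting the $M^\mu$.
On $\hat M^\mu$ we have $x=\mu(t)+\ep^\ell C_\mu$, where $C_\mu$ reduces modulo $\ep$ to the action of $h+\lambda(t)^{1-\ell}z$ on $M^\mu$.
\end{lemma}

\begin{proof}
The decomposition exists by Hensel's lemma.
Put $a=\lambda(t)$.
For $v\in M^\mu$ define, in the two cases respectively,
$$\iota(v)=v+\frac{\ep}{a}(f-e)v+\frac{\ep^2}{2a^2}(e^2+f^2)v,\qquad \iota(v)=\sum_{j=0}^{p-1}\Big(-\frac{\ep}{a}\Big)^j\frac{e^jv}{j!}.$$
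Expanding, and using $(p-1)!=-1$ in the second case, we find
$$(x-\mu(t))\iota(v)\equiv\ep^\ell\iota((h+a^{1-\ell}z)v)\pmod{\ep^{\ell+1}}.$$
The composition of $\iota$ with the projection onto $\hat M^\mu$ is an isomorphism $M^\mu[[\ep]]\rightarrow\hat M^\mu$ satisfying the same congruence.
\end{proof}

For $0\neq\lambda\in\Lambda$ let $W_\lambda$ be the pointwise stabilizer in $W$ of $\ker\lambda\subset\ft$.
Let $\fa_\lambda$ be the span of $[\g_\lambda,\g_{-\lambda}]$ and the $e^{[p]}$, $e\in\g_{\pm\lambda}$.
This is an ideal of $\h$.

\begin{lemma}\label{wall}
If $\mu\in\Lambda$ is fixed by $W_\lambda$, then $\mu(h+z)=\mu(h)$ for all $h\in\h$, $z\in\fa_\lambda$.
\end{lemma}

\begin{proof}
Take $x,z$ as in Lemma \ref{perturb}, with $\fs=\ft$.
It suffices to show that $\mu(h+cz)$ is independent of $c\in k$.
Choose a point $(x,\xi)$ of $Y$ over an algebraic closure of $k((\ep))$.
It is integral, and after applying an element of $W$ we may assume that $\xi$ reduces to $t$.
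By (\ref{charpoly}) and Lemma \ref{perturb}, $\xi=t+\ep^\ell\xi'$, where $\xi'$ is integral and reduces to
$$u(t)=(h+\lambda(t)^{1-\ell}z)_s.$$

Let $\phi\in k[\ft]^W$.
For large $s$, $\phi(\xi)^{p^s}$ is a polynomial function of $x$.
Its coefficient of $\ep^{\ell p^s}$ is $d\phi_t(u(t))^{p^s}$, which is therefore polynomial in $t$.
Now $\ft/W_\lambda\rightarrow\ft/W$ is \'etale at the image of the generic point of $\ker\lambda$ \cite[V.2.2]{sga}.
Hence $d\mu$ is a combination of such differentials $d\phi$, with coefficients regular at that point.
So $\mu(u(t))^{p^s}$ has no pole along $\ker\lambda$.
But for large $s$, $\mu(h+cz)^{p^s}$ is a polynomial in $c$, as one sees from the characteristic polynomial on $M_\mu$.
Since $\ell>1$, this polynomial must be constant.
\end{proof}

\begin{proposition}\label{ideals}
Let $\Lambda'\subset\Lambda$ be a $W$-stable subspace and let $\fs\subset\ft$ be its annihilator.
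Then $\fs=\ft\cap\fa$ for some restricted ideal $\fa$ of $\g$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{perturb} to $\fs$, so that $M^0=\bigoplus_{\mu\in\Lambda'}M_\mu$.
The polynomial $P=\prod_{\mu\in\Lambda'}(T-\mu)^{d_\mu(M)}$ is $W$-invariant, so some $P^{p^s}$ has coefficients in $k[\g]$.
If $(x,\xi)$ is a point of $Y$ over $x$, then $\xi$ reduces to a $W$-conjugate of $t$.
Thus $\mu(\xi)$ reduces to zero exactly when $\mu\in\Lambda'$, and the value of $P$ at this point is the characteristic polynomial of $x$ on $\hat M^0$.
Substituting $\ep^\ell T$ for $T$ and taking the lowest term in $\ep$, we see that
$$\det(T-h-\lambda(t)^{1-\ell}z\,|\,M^0)^{p^s}$$
is polynomial in $t\in\fs$.
Hence adding a multiple of $z$ to any $h\in\g^0$ does not change its characteristic polynomial on $M^0$.

Let $\fb$ be the span of all such $z$, for all $\lambda\neq 0$.
Then $\fb$ is an ideal of $\g^0$ which acts nilpotently on $M^0$.
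By Engel's theorem the same holds for its $p$-closure $\fb_p$, so $\ft\cap\fb_p\subset\fs$.
Now take $\fa=\fs+\fb_p+\sum_{\lambda\neq0}\g^\lambda$.
\end{proof}

For the rest of the paper $L$ is simple and $\g$ is its $p$-envelope in $\Der L$.
Then $[\g,\g]=L$, every non-zero ideal of $\g$ contains $L$, and the set $\Phi$ of roots spans $\Lambda$.
Put $L_0=L\cap\h$.
Recall that $\g$ is spanned by the iterated $p$-th powers of any basis of $L$.
Thus $\h$ is spanned by a basis of $L_0$, the $p$-th powers of bases of the root spaces, and the iterated $p$-th powers of all these elements.

We will use the following theorem of McLaughlin \cite{mcl}.

{\it - For $p$ odd and $r\geq2$, an irreducible subgroup of $\SL(r,\F_p)$ generated by transvections is $\SL(r,\F_p)$ or a symplectic group $\Sp(r,\F_p)$.}

\begin{corollary}\label{irred}
$W$ is non-trivial and irreducible on $\Lambda$.
If $W$ contains a transvection, then it contains $\SL(\Lambda)$ or $\Sp(\Lambda)$.
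\end{corollary}

\begin{proof}
The only restricted ideals of $\g$ are $0$ and $\g$, so $W$ is irreducible by Prop. \ref{ideals}.
By simplicity $L_0=\sum[\g_\lambda,\g_{-\lambda}]$, so $\h$ is the $p$-closure of $\sum\fa_\lambda$.
If $W=1$ then Lemma \ref{wall} shows that $\h$ consists of nilpotent elements.
Then $r=0$ and $L$ is nilpotent, which is absurd.

Suppose the normal subgroup $W_1$ generated by the transvections is non-trivial.
By Clifford's theorem $\Lambda$ is a direct sum of non-trivial simple $W_1$-modules, each of dimension at least $2$.
A transvection acts non-trivially on exactly one of them.
They are therefore pairwise non-isomorphic, and $W$ permutes them.
A pseudoreflection has a non-zero fixed vector in each, so preserves each.
By Prop. \ref{refl} there is only one summand, and McLaughlin's theorem applies.
\end{proof}

\section{Root spaces in characteristic three}

In this section {\it we assume that $p=3$, that $r\geq 2$ and that $W$ contains no transvection.}
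The results apply to every marked torus of dimension $r$, over any algebraically closed extension of $k$.

The determinant is injective on $W_\lambda$, so $W_\lambda$ has order at most $2$.
If it is non-trivial, its generator has the form
$$s_\lambda(\mu)=\mu-\mu(h_\lambda)\lambda,\qquad h_\lambda\in\ft\mbox{ toral},\quad\lambda(h_\lambda)=2=-1.$$
Otherwise put $h_\lambda=0$.
We have $h_{w\lambda}=wh_\lambda$ for $w\in W$.
By Lemma \ref{wall}, the subspace $h_\lambda^\perp=\{\mu\in\Lambda\mid\mu(h_\lambda)=0\}$ vanishes on $\fa_\lambda$.

\begin{lemma}\label{coroots}
Let $\lambda,\nu$ be linearly independent, with $h_\lambda,h_\nu\neq0$.
Then $h_\lambda,h_\nu$ are linearly independent, and $\lambda(h_\nu)=0$ if and only if $\nu(h_\lambda)=0$.
\end{lemma}

\begin{proof}
If $h_\lambda=\pm h_\nu$ then $s_\lambda s_\nu$ is a transvection.
If $\lambda(h_\nu)=0\neq\nu(h_\lambda)$, then $\nu$ and $s_\lambda\nu$ are independent but $h_{s_\lambda\nu}=h_\nu$, contrary to the first statement.
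\end{proof}

Fix $\lambda\neq0$.
The root spaces $\g_\alpha$ with $\alpha\notin\F_3\lambda$, together with their brackets, span a non-zero ideal.
Hence
\begin{equation}\label{generate}
L=\sum_{\alpha\notin\F_3\lambda}\g_\alpha+\sum_{\substack{\alpha,\beta\notin\F_3\lambda\\ \alpha+\beta\in\F_3\lambda}}[\g_\alpha,\g_\beta],\qquad L_0=\sum_{\alpha\notin\F_3\lambda}[\g_\alpha,\g_{-\alpha}].
\end{equation}

\begin{lemma}\label{triang}
The nilpotent elements of $\h$ form an ideal $\fn$, and $\h=\ft\oplus\fn$.
For every root vector $e$ we have $e^{[3]}\in\fn$.
\end{lemma}

\begin{proof}
Let $\fn$ be the largest ideal of $\h$ consisting of nilpotent elements.
It is restricted.
If $\lambda,\nu$ are independent then $h_\lambda^\perp+h_\nu^\perp=\Lambda$, so $[\fa_\lambda,\fa_\nu]\subset\fa_\lambda\cap\fa_\nu\subset\fn$.
By (\ref{generate}), $[L_0,\fa_\lambda]\subset\fn$ for every $\lambda$, and therefore $[L_0,\h]\subset\fn$.
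Since $[\h,\h]\subset L_0$, the algebra $\h/\fn$ is nilpotent of class at most $2$.
By Jacobson's formula its $3$-map is additive.
Hence every weight is a linear function on $\h$.

Let $0\neq e\in\g_\lambda$.
Then $h_\lambda^\perp$ vanishes on $e^{[3]}$, and so does $\lambda$, because $[e^{[3]},e]=0$.
Thus all weights vanish on $e^{[3]}$.
For $h\in\h$, the element $[h,e^{[3]}]=(\ad e)^2[h,e]$ is the coefficient of $c$ in $(e+c[h,e])^{[3]}$, so all weights vanish on it too.
Moreover $L_0$ and the cubes of elements of $\h$ are central modulo $\fn$.
Hence all weights vanish on $[\h,\h]$, and their common kernel is the ideal $\fn$.
\end{proof}

We can now define a pairing $B:\g_\lambda\times\g_{-\lambda}\rightarrow k$ by
$$[x,y]\equiv B(x,y)h_\lambda\pmod\fn,$$
taking $B=0$ if $h_\lambda=0$.
The $h_\lambda$ for which $B\neq0$ span $\ft$, since $\h$ is the $p$-closure of $\sum\fa_\lambda$.
Let $\alpha,\beta,\gamma$ be pairwise independent with sum zero, and let $x,y,z$ lie in the corresponding weight spaces.
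The Jacobi identity gives
\begin{equation}\label{jacobi}
B([y,z],x)h_\alpha+B([z,x],y)h_\beta+B([x,y],z)h_\gamma=0.
\end{equation}

\begin{lemma}\label{nondeg}
For each $\lambda\in\Phi$ the pairing $B$ is non-degenerate.
In particular $h_\lambda\neq0$.
\end{lemma}

\begin{proof}
Let $R_\lambda=\{x\in\g_\lambda\mid B(x,\g_{-\lambda})=0\}$.
By (\ref{jacobi}) and Lemma \ref{coroots}, $[R_\alpha,\g_\beta]\subset R_{\alpha+\beta}$ whenever $\alpha,\beta$ are independent.
Put $U_\lambda=R_\lambda+[R_\lambda,\g_{-\lambda}]$ and $R=\sum U_\lambda$.
If $\alpha\notin\F_3\lambda$ then $[U_\lambda,\g_\alpha]\subset R_{\alpha+\lambda}+R_\alpha$.
If moreover $\alpha+\beta\in\F_3\lambda$, then each $\gamma\in\alpha+\F_3\lambda$ is either independent of $\beta$ or equal to $-\beta$, so $[R_\gamma,\g_\beta]\subset R$.
By the Jacobi identity and (\ref{generate}), $[U_\lambda,L]\subset R$.
Thus $R$ is an ideal of $L$.
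It is proper because $B\neq0$, hence it is zero.
\end{proof}

For $\lambda\in\Phi$ consider the restricted subalgebra $\g[\lambda]=\g_{-\lambda}\oplus\h\oplus\g_\lambda$.
We mark all of its $r$-dimensional tori by means of $Y(\g[\lambda])\subset Y$ (Lemma \ref{marking}).
Extend each $\mu\in h_\lambda^\perp$ to a linear form on $\g[\lambda]$ which is zero on $\g_{\pm\lambda}$.
This is a one-dimensional restricted representation.
By (\ref{charpoly}) it restricts to the weight $\mu$ on each marked torus of $\g[\lambda]$, and hence on the centralizer of that torus.

The eigenvalues of $x\in\g[\lambda]$ on $\g[\lambda]$ are $0$ and $\pm\lambda(\xi)$.
Thus $N(x)=\lambda(\xi)^2$ is a well-defined function on $\g[\lambda]$, and some $N^{3^s}$ is polynomial.

\begin{lemma}\label{quadratic}
$N$ is a quadratic form on $\g[\lambda]$.
\end{lemma}

\begin{proof}
Let $X'$ be the generic element of $\g[\lambda]$, and let $K'$ be the separable closure of $k(\g[\lambda])$.
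We work with the torus $\fc_{X'}$.
Its weight spaces in $\g$ are the generalized eigenspaces of $\ad X'$, so they are defined over $K'$.
By (\ref{generate}), its centralizer is spanned by the iterated cubes $z^{[3^j]}$, $j\geq0$, of elements $z$ of two kinds:

 - cubes of $K'$-rational root vectors,

 - brackets of $K'$-rational root vectors for roots $\alpha,-\alpha\notin\F_3\lambda$.

For the first kind $\lambda(z)=0$, by Lemma \ref{triang}.
For the second kind $z_s=ch_\alpha$ for some scalar $c$.
By Lemma \ref{coroots} there is $\mu\in h_\lambda^\perp$ with $\mu(h_\alpha)\neq0$.
Since $\mu$ is a linear form on $\g[\lambda]$ defined over $k$, we have $c=\mu(z)/\mu(h_\alpha)\in K'$, and so $\lambda(z)\in K'$.

Now $X'$ lies in the centralizer, so it is a $K'$-linear combination of the $z^{[3^j]}$.
Weights are linear on the centralizer, hence $\lambda(X')\in K'$.
Thus $N$ is both separable and purely inseparable over $k(\g[\lambda])$.
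Being integral over $k[\g[\lambda]]$, it is a polynomial, and it is homogeneous of degree $2$.
\end{proof}

\begin{proposition}\label{toral}
We have $[e,f]=B(e,f)h_\lambda$ for all $\lambda\in\Phi$, $e\in\g_\lambda$, $f\in\g_{-\lambda}$.
Hence $L_0=\ft$.
\end{proposition}

\begin{proof}
Put $n=[e,f]-B(e,f)h_\lambda\in\fn$.
By (\ref{generate}) it suffices to show that $n$ annihilates the $\g[\lambda]$-module
$$S=\g_{\eta-\lambda}\oplus\g_\eta\oplus\g_{\eta+\lambda}$$
for each non-zero $\eta\in h_\lambda^\perp$.
The weights $\eta\pm\lambda$ are exchanged by $s_\lambda$.
If they are not roots then $e$, $f$ and $h_\lambda$ annihilate $S$.
So assume that they are roots, and let $S^-$ be the corresponding module for $-\eta$.

A vector space is not the union of two proper subspaces.
Hence by Lemma \ref{coroots} we can choose $\mu\in h_\lambda^\perp$ with $\mu(h_{\eta+\lambda})\neq0$, and also with $\mu(h_\eta)\neq0$ if $\eta\in\Phi$.
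Put $\kappa=\lambda(h_{\eta+\lambda})/\mu(h_{\eta+\lambda})$, which is non-zero.
Using $s_\lambda$ for $j=-1$ and Lemma \ref{coroots} for $j=0$, we obtain
\begin{equation}\label{kappa}
\lambda(h_\nu)=j\kappa\,\mu(h_\nu)\quad\mbox{and}\quad\mu(h_\nu)\neq0\qquad\mbox{for each root }\nu=\eta+j\lambda.
\end{equation}

Let $\langle\,,\rangle$ be the symmetric bilinear form on $\g[\lambda]$ with $\langle x,x\rangle=N(x)$.
We claim that
\begin{equation}\label{identity}
\langle\sigma,[u,v]\rangle=\kappa\,\mu\big([[\sigma,u],v]-\eta(\sigma)[u,v]\big)\qquad(u\in S,\ v\in S^-)
\end{equation}
whenever $\sigma$ lies in an $r$-dimensional torus $\ft'$ of $\g[\lambda]$.
By (\ref{charpoly}) we may assume that $u$ and $v$ have $\ft'$-weights $\eta+j\lambda$ and $-\eta-j'\lambda$.
The right-hand side is then $j\kappa\lambda(\sigma)\mu([u,v])$.
If $j=j'$, then $[u,v]$ centralizes $\ft'$.
On that centralizer $N$ is the square of the linear form $\lambda$, so the left-hand side is $\lambda(\sigma)\lambda([u,v])$, and (\ref{identity}) follows from (\ref{kappa}).
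If $j\neq j'$, then $y=[u,v]$ is a root vector for $\ft'$ and the right-hand side is zero.
So is the left, since $N(\sigma+\ep y)\equiv N(\sigma)\pmod{\ep^2}$ for regular $\sigma\in\ft'$ by Lemma \ref{perturb}.
This proves the claim.

Both sides of (\ref{identity}) are linear in $\sigma$.
For large $i$ it holds for $\sigma=x^{[3^i]}$ with $x\in\g[\lambda]$ regular, hence by density with any $x\in\g[\lambda]$.
For $t\in\ft$, Jacobson's formula gives, modulo $(\ep^2,\delta^2)$,
$$\big(t+a(\ep e+\delta f)+b\ep\delta[e,f]\big)^{[3]}\equiv t^{[3]}+a\lambda(t)^2(\ep e+\delta f)-a^2\lambda(t)\ep\delta[e,f].$$
So if $\lambda(t)\neq0$, the coefficient of $\ep\delta$ in $(t+\ep e+\delta f)^{[3^i]}$ is a non-zero multiple of $[e,f]$.
Therefore (\ref{identity}) holds for $\sigma=[e,f]$, and hence for $\sigma=n$.

Finally take $\sigma=n$, $u\in\g_\nu\subset S$ and $v\in\g_{-\nu}$.
The left-hand side of (\ref{identity}) is $\lambda(n)\lambda([u,v])=0$.
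The right-hand side is $\kappa\mu(h_\nu)B([n,u],v)$.
By Lemma \ref{nondeg}, $[n,u]=0$.
\end{proof}

Let $P\subset\Lambda$ be a plane spanned by roots, let $\lambda\in P\cap\Phi$, and let $\eta$ span $P\cap h_\lambda^\perp$.
Put $\nu=\eta+\lambda$.
There are three possibilities.

 - {\it Type $A_1^2$:} $\nu\notin\Phi$.
Then the roots in $P$ are $\pm\lambda,\pm\eta$.

 - {\it Type $A_2$:} $\nu\in\Phi$ and $\eta(h_\nu)=0$.
Then $\eta\notin\Phi$, since otherwise $\lambda$ and $\nu$, hence $\eta$, would vanish on $h_\eta$.
There are six roots in $P$.

 - {\it Type $B_2$:} $\nu\in\Phi$ and $\eta(h_\nu)\neq0$.
Since $\lambda(h_\nu)\neq0$ and $\nu(h_\nu)=-1$, we have $\lambda(h_\nu)=\eta(h_\nu)=1$.
Thus $s_\nu\lambda=-\eta$, and all eight non-zero elements of $P$ are roots.
From $s_\nu h_\lambda=-h_\eta$ we obtain
\begin{equation}\label{b2}
h_{\eta+\lambda}=-h_\eta-h_\lambda.
\end{equation}

\begin{lemma}\label{mult}
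All root spaces are one-dimensional.
\end{lemma}

\begin{proof}
Let $L[\lambda]=\g_{-\lambda}\oplus kh_\lambda\oplus\g_\lambda$.
For $x,x'\in\g_\lambda$ and $y\in\g_{-\lambda}$, Prop. \ref{toral} gives
$$[[x,x'],y]=B(x',y)x-B(x,y)x'.$$
Suppose $x,x'$ are independent, and let $z=[x,x']\in\g_{-\lambda}$.
Then $\ad z:\g_{-\lambda}\rightarrow\g_\lambda$ has rank $2$.
In particular independent elements of a root space never commute, so the kernel of this map is $kz$.
Thus $\dim\g_\lambda=3$, and $B([x,x'],x'')$ is a non-zero alternating trilinear form.
Choose dual bases $x_i$, $y_i$ of $\g_{\pm\lambda}$ with $[x_1,x_2]=y_3$.
The displayed formula shows that sending $x_1,x_2,x_3$ to the matrix units $E_{12},E_{23},E_{31}$, and the $y_i$ to their transposes, defines an isomorphism $L[\lambda]\cong\mathfrak{psl}(3)$.
So every root space has dimension $1$ or $3$.

Suppose $\dim\g_\lambda=3$.
By (\ref{generate}), $h_\lambda$ acts non-trivially on one of the modules $S=\g_{\eta-\lambda}\oplus\g_\eta\oplus\g_{\eta+\lambda}$ above, and $\dim S\leq9$.
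The composition factors of $S$ are restricted $\mathfrak{psl}(3)$-modules, since $h_\lambda$ is toral and the $x_i,y_i$ act nilpotently by Lemma \ref{triang}.
The simple restricted $\mathfrak{sl}(3)$-modules annihilated by the centre have highest weights $0,\rho,2\rho$.
They are the trivial module, the adjoint module $\mathfrak{psl}(3)$ of dimension $7$, and the Steinberg module of dimension $27$ (see \cite[II.3.15, II.3.18]{jan}).
Hence the adjoint module occurs in $S$.
It has zero as a weight, so $\eta$ is a root and $\lambda,\eta$ span a plane of type $B_2$.
Then $\eta$ is $W$-conjugate to $\lambda$, so $\dim\g_\eta=3$ and the composition factors of $S$ have dimensions $7,1,1$.

With $\mu$ as in (\ref{kappa}), the pairing $\mu([u,v])$ identifies $S^-$ with the dual of $S$.
Thus $S$ or $S^-$ contains a non-zero $L[\lambda]$-invariant vector $u$.
We have $u\in\g_{\pm\eta}$ and $[u,\g_\lambda]=0$.
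Now exchange the roles of $\lambda$ and $\eta$.
Then $\g_\lambda$ is the zero weight space of an $L[\eta]$-module which has the adjoint module as a composition factor.
Since $[u,h_\eta]\neq0$, the element $u$ cannot annihilate this weight space.
This is a contradiction.
\end{proof}

\section{Recognition of the classical algebras}

\begin{proposition}\label{classical}
If $p=3$, $r\geq2$ and $W$ contains no transvection, then $L$ is classical.
\end{proposition}

\begin{proof}
Two Lie algebras over $k$ which become isomorphic over an extension field are isomorphic, by the Nullstellensatz.
We may therefore extend $k$ and choose $\ft$ as in Rk. \ref{galois}.
Then the relation $[\g_\alpha,\g_\beta]\neq0$ is $W$-invariant.
By Section 5, $L=\ft\oplus\bigoplus_{\alpha\in\Phi}ke_\alpha$.
Each $e_\alpha^{[3]}$ is a nilpotent element of $\h$, so it annihilates the root spaces and is zero.

By a {\it triple} we mean three pairwise independent roots with sum zero.
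By (\ref{jacobi}), the three brackets between their root spaces are all zero or all non-zero.
In the latter case we call the triple {\it linked}.

{\it Step 1.
The roots in a plane $P$ of type $A_1^2$, $A_2$ or $B_2$ can be identified with the real root system of that type, so that the $s_\alpha$ are the usual reflections and the linked triples are those whose real sum is zero.}

For $A_1^2$ this is clear.
Otherwise take $\lambda,\eta,S$ as before.
Then $e_\lambda$ acts non-trivially on $S$, since $h_\lambda$ does.
In type $A_2$ it follows that $\{\lambda,\lambda+\eta,\lambda-\eta\}$ is linked, and likewise its negative.
These are the only triples.

In type $B_2$ there are eight triples.
Four contain two roots from $\{\pm\lambda,\pm\eta\}$, and four contain two roots from $\{\pm\lambda\pm\eta\}$.
The reflections in the roots of $P$ permute each of these families transitively.
Consider the maps
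$$\g_\eta\rightarrow\g_{\eta+\lambda}\rightarrow\g_{\eta-\lambda}\rightarrow\g_\eta$$
given by $\ad e_\lambda$.
The outer two correspond to the first family, and the middle one to the second.
They are not all zero, but their composition is zero.
So exactly one family is linked.
If it is the first, we declare $\pm\lambda,\pm\eta$ to be short in $P$ and the other four roots to be long in $P$.
If it is the second, we do the opposite.

{\it Step 2.
A root which is long in one plane of type $B_2$ is long in every such plane containing it.}

Let $P,P'$ be distinct planes of type $B_2$ through $\lambda$.
Let $\eta\in P$ and $\eta'\in P'$ be roots in $h_\lambda^\perp$, and put $\nu=\lambda+\eta$, $\nu'=\lambda+\eta'$.
By (\ref{b2}),
$$\nu(h_{\nu'})=1-\eta(h_{\eta'}),\qquad\nu'(h_\nu)=1-\eta'(h_\eta).$$
If $\eta(h_{\eta'})=0$, put $(\beta,\beta')=(\nu,\nu')$.
Otherwise we may change the sign of $\eta'$ so that $\eta(h_{\eta'})=1$.
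Then $\eta'(h_\eta)=1$ by Lemma \ref{coroots} applied to $\nu,\nu'$, and we put $(\beta,\beta')=(\eta,\eta')$.
In both cases $\beta(h_{\beta'})=\beta'(h_\beta)=1$ and $\lambda(h_\beta)=\lambda(h_{\beta'})$.
Hence $\gamma=s_{\beta'}\beta=\beta-\beta'$ is a root with $h_\gamma=h_\beta-h_{\beta'}$.
The reflection $s_\gamma$ fixes $\lambda$ and sends $\beta$ to $\beta'$, so it sends $P$ to $P'$.
Since $W$ preserves linked triples, this proves Step 2.

Call a root {\it long} if it is not short in any plane, and let $\Phi_l$ be the set of long roots.
By Step 2 and (\ref{b2}), the $h_\alpha$ with $\alpha\in\Phi_l$ span $\ft$.
For $\alpha\in\Phi_l$ put $\deg_\alpha(\pm\alpha)=\pm2$.
For any other root $\beta$, let $\deg_\alpha\beta\in\{0,\pm1\}$ be the integer which lifts $\beta(h_\alpha)$.

{\it Step 3.
The function $\deg_\alpha$ has sum zero on every linked triple.}

If the triple contains $\pm\alpha$ this follows from Step 1.
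Otherwise the sum is divisible by $3$.
If it is non-zero then, replacing $\alpha$ by $-\alpha$ if necessary, all three roots $\beta,\gamma,\delta$ have degree $1$.
By Step 1, $\ad e_\alpha$ annihilates $e_\beta$ and $e_\gamma$ but not $e_{-\delta}$.
This is impossible, since $e_{-\delta}$ is a multiple of $[e_\beta,e_\gamma]$.

{\it Step 4. Conclusion.}

Put $\tilde\beta=(\deg_\alpha\beta)_{\alpha\in\Phi_l}\in\Z^{\Phi_l}$, and let $\tilde\Phi$ be the set of these vectors.
By Step 3, $L$ is graded by $\Z\tilde\Phi$, with $e_\beta$ in degree $\tilde\beta$.
The map $\beta\mapsto\tilde\beta$ is equivariant for the permutation action of $W$ on $\Z^{\Phi_l}$.
Since the $h_\alpha$, $\alpha\in\Phi_l$, span $\ft$, any integral relation among the $\tilde\beta$ holds modulo $3$ among the $\beta$.
Hence the map is injective and preserves linear independence.
By Steps 1 and 3, it restricts on each plane to a linear embedding of the corresponding real root system.
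It follows that the linear map $s_\alpha$ sends $\tilde\beta$ to $\tilde\beta-n\tilde\alpha$, where $n\in\{0,\pm1,\pm2\}$ lifts $\beta(h_\alpha)$.
Thus $\tilde\Phi$ is a reduced root system with no component of type $G_2$, and $[e_\beta,e_\gamma]\neq0$ whenever $\tilde\beta+\tilde\gamma\in\tilde\Phi$.
It is irreducible because $L$ is simple.

Choose a basis of $\tilde\Phi$, with Cartan matrix $(a_{ij})$.
Let $\hat L$ be the Lie algebra with generators $e_i,f_i,h_i$ and relations
$$[h_i,h_j]=0,\quad[e_i,f_j]=\delta_{ij}h_i,\quad[h_i,e_j]=a_{ij}e_j,\quad[h_i,f_j]=-a_{ij}f_j,$$
graded by the root lattice.
Then $L$ is a graded quotient of $\hat L$.
So is $\Lie(G)$, for $G$ simply-connected of type $\tilde\Phi$, since its structure constants $\pm1,\pm2$ are non-zero modulo $3$.
The non-zero $a_{ij}$ also remain non-zero modulo $3$, so a graded ideal of $\hat L$ which contains some $e_i$ is all of $\hat L$.
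Therefore $\hat L$ has a largest proper graded ideal, which must be the kernel of $\hat L\rightarrow L$.
Hence $L$ is a graded quotient of $\Lie(G)$.
The kernel contains no root space, so it has degree zero and is central.
As $L$ has trivial centre, $L$ is classical.
\end{proof}

Theorem \ref{weyl} follows from Cor. \ref{irred} and Prop. \ref{classical}.

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{bound}]
Suppose $L$ is not classical.
Then $W$ is transitive on $\Lambda\setminus\{0\}$.
This follows from Theorem \ref{weyl} if $r\geq2$, and from $W\neq1$ if $r=1$.
By Lemma \ref{generic}, all non-zero $\mu\in\Lambda$ have the same multiplicity $d>0$ in $L$.
Thus $\dim L=\dim L_0+d(3^r-1)$, which proves the corollary.

Let $x\in\g$ be arbitrary and choose $(x,\xi)\in Y$.
By (\ref{charpoly}), the non-zero eigenvalues of $x$ on $L$ are exactly the non-zero elements of the group $\xi(\Lambda)$, and each has multiplicity $d\,|\ker\xi|$.

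Now let $H$ be a nilpotent subalgebra of $L$.
The elements $h_s$, $h\in H$, centralize $H$, so they generate a torus $\fs$.
The map which sends $\alpha\in\Lambda(\fs)$ to the function $h\mapsto\alpha(h_s)$ is additive and injective, and it identifies the root spaces of $\fs$ with those of $H$.
It remains to apply the previous paragraph to an element $x\in\fs$ at which no non-zero element of $\Lambda(\fs)$ vanishes.
\end{proof}

\begin{rk}
(a) Let $r$ be even and let $(\,,)$ be a symplectic form on $\F_3^r$.
The Block algebra with basis $e_u$, $0\neq u\in\F_3^r$, and product $[e_u,e_v]=(u,v)e_{u+v}$ is simple \cite{block58}.
The $e_u^{[3]}$ span a self-centralizing torus of dimension $r$ in its $3$-envelope, so its absolute toral rank is $r$.
It is not classical, since $L_0=0$.
Hence the bound in Cor. \ref{bound} is sharp.

(b) We have not classified the algebras whose Weyl group contains $\SL(r,\F_3)$ or $\Sp(r,\F_3)$.
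By Theorem \ref{weyl} and \cite{skr}, this is what remains of the classification problem in characteristic three.
\end{rk}

\end{document}
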